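\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\title{Flow-time Optimization for Concurrent Open-Shop Scheduling:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In concurrent open-shop scheduling, a job has one operation on each of $m$ machines and finishes when the last of them does. Kulkarni and Li gave an $O(\log(m\log P))$-approximation for this model with release times and arbitrary non-decreasing costs, where $P$ is the ratio of the largest to the smallest non-zero operation length. Their proof reduces the problem to two geometric covering problems, bounds the union complexity of each, and invokes a general quasi-uniform sampling theorem.

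We give a short, self-contained proof that needs none of these steps. It rounds the knapsack cover LP with one loop, whose analysis rests on the fact that, given three linear orders, one of any two elements precedes the other in at least two of them. The algorithm is deterministic, and $m$ can be replaced in the ratio by the largest number of non-zero operations of a job.
\end{abstract}

\section{Introduction}

A job in a computing cluster often consists of several pieces that run on different machines, and its result is available only when all of them are done. The delay that matters to its owner is the \emph{flow-time}, which runs from the release of the job to the end of its last piece. Concurrent open-shop scheduling is the basic model of this situation. It is also a special case of coflow scheduling in data centers~\cite{CS12}.

We work with the \emph{general delay cost} objective of Bansal and Pruhs~\cite{BP10}. Job $j$ has a release time $r_j$ and a non-decreasing function $g_j:\mathbb{Z}_{\ge0}\to\mathbb{Z}_{\ge0}$. A schedule with completion times $C_j$ costs $\sum_j g_j(C_j)$. For $t\ge r_j$, common choices are:
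\begin{itemize}
\item $g_j(t)=w_j(t-r_j)$, for weighted flow-time;
\item $g_j(t)=w_j(t-r_j)^k$, for the $k$th power of its weighted $\ell_k$-norm;
\item $g_j(t)=w_j\max\{0,t-d_j\}$, for weighted tardiness with due dates $d_j$.
\end{itemize}

\subsection{Concurrent Open-shop Scheduling Problem (COSSP)}

An instance of COSSP has $m$ machines and $n$ jobs. The operation of job $j$ on machine $i$ has length $p_{ij}$ and cannot start before $r_j$. Lengths and release times are non-negative integers. A machine runs one operation at a time and may preempt it. Operations of the same job may run simultaneously, and $C_j$ is the first time $t\ge r_j$ at which all of them are finished. Let $P$ be the largest length divided by the smallest non-zero length. Let $\Delta\le m$ be the largest number of non-zero operations of one job. Logarithms are to base 2, and inside $O(\cdot)$ each logarithm is taken to be at least 1.

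Without release times, weighted completion time has a 2-approximation in this model; see~\cite{GKP07,MQSSU10}. Flow-time is harder: Garg, Kumar and Pandit~\cite{GKP07} derived an $\Omega(\log m)$ hardness bound from set cover. On one machine, Bansal and Pruhs~\cite{BP10} obtained an $O(\log\log P)$-approximation for general delay costs. Kulkarni and Li~\cite{KL18} extended their method to COSSP and obtained the ratio $O(\log(m\log P))$.

Later work on one machine gave constant ratios~\cite{BGK18,FKL19} and then a PTAS~\cite{ARW23} for weighted flow-time, as well as a quasi-polynomial time $(2+\varepsilon)$-approximation for general costs~\cite{ARW25}. For COSSP with general costs we know of no proof other than that of~\cite{KL18}. We give a new one, in the following form.

\begin{theorem}\label{thm:main}
COSSP with general delay costs has a deterministic polynomial time approximation algorithm with ratio $O(\log(\Delta\log P))$, and hence $O(\log(m\log P))$.
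\end{theorem}

This contains the main theorem of~\cite{KL18} (Theorem 1.1 there). That paper also has separate results on precedence constraints, which we do not treat. The cost functions listed above give the following.

\begin{corollary}
In COSSP, weighted flow-time and weighted tardiness can be approximated within $O(\log(\Delta\log P))$, and the weighted $\ell_k$-norm of flow-time within the $k$th root of this ratio.
\end{corollary}

We prove Theorem~\ref{thm:main} in Section~\ref{sec:main}. The only results we use without proof are the ellipsoid method and the maximal inequality for non-negative supermartingales.

\subsection{Overview of the Algorithm and Techniques}

As in~\cite{BP10,KL18}, we first turn the choice of deadlines into a capacitated covering problem and solve its LP relaxation with the knapsack cover inequalities of Carr et al.~\cite{CFLP00}. These steps are not new, and we include their proofs for completeness.

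The difficulty is in the rounding. Kulkarni and Li divide the constraints into heavy and light ones, following~\cite{BP10,CGK10}. They encode the heavy ones by unions of four-dimensional boxes and the light ones by unions of three-dimensional boxes, and they bound the union complexity of both families. They then apply the multi-cover theorem of Bansal and Pruhs~\cite{BP12}, which builds on the quasi-uniform sampling of Varadarajan~\cite{Var10} and Chan et al.~\cite{CGKS12}.

We treat all constraints alike. The variables in a constraint are selected by three one-sided conditions, so they form an \emph{octant} with respect to three linear orders. For each machine, size threshold and octant, we choose a number of variables that is at least a constant fraction of their LP mass, minus one. Summing over the thresholds then gives the constraint.

To make this choice we oversample, drop the variables that are no longer needed, double the others, and repeat. This outer loop is due to earlier work. It is closest to Moseley's algorithm for identical machines without release times~\cite{Mos19}, which builds on~\cite{Var10,CGKS12,IM17}.

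Our contribution is the test that decides whether a variable is still needed. For each machine and threshold, the variable inspects just three sorted lists. Each list holds the variables that precede it in two of the orders, sorted by the remaining order. Every octant containing the variable cuts out a prefix of each list, so one random walk bound per list handles all these octants at once. Moreover, of any two variables, one is in a list of the other. (This relation is the 2-majority tournament of the three orders, studied for other purposes by Alon et al.~\cite{ABKKW06}.) A one-line double count based on this fact shows that the dropped variables are adequately represented in the sample.

\section{Concurrent Open-shop Scheduling}\label{sec:main}

Time is divided into slots, slot $t$ being $[t,t+1)$. We assume that some $p_{ij}$ is positive and put $T=\max_j r_j+\sum_{i,j}p_{ij}$. A machine with pending work need never idle, so some optimal schedule ends by time $T$. Let $\OPT$ be its cost. We access each $g_j$ by evaluating it. As in~\cite{BP10,KL18}, polynomial time means polynomial in $n$, $m$ and the bit lengths of $T$ and $\max_j g_j(T)$. For a function $f$ on a finite set, $f(X)$ denotes the sum of its values on the subset $X$.

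\subsection{Reduction to a Covering Problem}

For a job $j$ and a slot $t$ with $r_j\le t<T$, round $g_j(t+1)$ up to a power of two, leaving $0$ unchanged. The rounded value is non-decreasing in $t$. Call each maximal interval $[a_v,b_v)$ of slots on which it is constant an \emph{item} $v$ of job $j$, and let the \emph{weight} $w_v$ be that constant. The item inherits the release time $r_v=r_j$ and the sizes $p_i(v)=p_{ij}$. Choosing $v$ will allow $j$ to remain unfinished until time $b_v$. The set $V$ of all items has polynomial size and can be found by binary search.

Let $\cT$ consist of all the times $r_j$ and $b_v$. For a machine $i$ and times $s\le t$ in $\cT$, define
\[
R(s,t)=\{v\in V:\ r_v\ge s,\ a_v\le t,\ b_v>t\},
\qquad
\xi(i,s,t)=\sum_{j:\,s\le r_j\le t}p_{ij}-(t-s).
\]
The items in $R(s,t)$ belong to distinct jobs, all released in $[s,t]$.

\begin{definition}
A set $X\subseteq V$ is a \emph{cover} if $p_i(X\cap R(s,t))\ge\xi(i,s,t)$ for every machine $i$ and all $s\le t$ in $\cT$.
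\end{definition}

\begin{lemma}\label{lem:reduction}
There is a cover of weight at most $4\,\OPT$. Any cover $X$ can be turned in polynomial time into a schedule of cost at most $w(X)+\OPT$.
\end{lemma}

\begin{proof}
Take an optimal schedule ending by $T$, and for each job $j$ choose its items that meet $[r_j,C_j)$. Their non-zero weights are distinct powers of two, each at most $2g_j(C_j)$, so they sum to at most $4g_j(C_j)$. The jobs released in $[s,t]$ and finished by $t$ need at most $t-s$ slots of machine $i$. Every other job released in $[s,t]$ has a chosen item in $R(s,t)$. So the chosen items form a cover.

Now let $X$ be a cover. Give job $j$ the deadline $d_j=b_v$, where $v$ is its last item in $X$, or $d_j=r_j$ if it has none. In the first case $g_j(d_j)\le w_v$, so $\sum_j g_j(d_j)\le w(X)+\sum_j g_j(r_j)\le w(X)+\OPT$. Run Earliest Deadline First on every machine. We check by the classical argument~\cite{Horn74} that all deadlines are met.

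Suppose machine $i$ has not finished the operation of $j$ at time $t=d_j$. Let $s\le t$ be the earliest time such that, throughout $[s,t)$, the machine runs operations with deadline at most $t$. No such operation was pending in slot $s-1$. Hence these operations, and that of $j$, were released at time $s$ or later. One of them was released exactly at $s$, so $s,t\in\cT$. Their total length exceeds $t-s$. Therefore the jobs released in $[s,t]$ with deadline \emph{after} $t$ have total length less than $\xi(i,s,t)$ on machine $i$. But the items of $X\cap R(s,t)$ belong to distinct jobs of this kind, contradicting that $X$ is a cover.
\end{proof}

\subsection{Algorithm for the Covering Problem}

The LP has a variable $x_v\in[0,1]$ for each item. For a machine $i$, times $s\le t$ in $\cT$ and a set $F\subseteq V$, let $D=\xi(i,s,t)-p_i(F\cap R(s,t))$ be the demand that $F$ leaves unmet. Whenever $D>0$, we impose the knapsack cover inequality
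\begin{equation}\label{eq:kc}
\sum_{v\in R(s,t)\setminus F}\min\{p_i(v),D\}\,x_v\ \ge\ D .
\end{equation}
The indicator vector of a cover satisfies it. Indeed, the items of the cover in $R(s,t)\setminus F$ have total size at least $D$, and this remains true when each size is truncated at $D$. As usual~\cite{CFLP00}, we need the inequalities for only one set $F$.

\begin{lemma}\label{lem:lp}
In polynomial time we can find a rational $x\in[0,1]^V$ with $\sum_v w_vx_v\le4\,\OPT$ that satisfies~\eqref{eq:kc} for all $i,s,t$ and the set $F=F(x):=\{v:x_v\ge1/56\}$.
\end{lemma}

\begin{proof}
For an integer $B$, let $\Pi_B$ be the polytope of all $x\in[0,1]^V$ that satisfy $\sum_v w_vx_v\le B$ and every inequality~\eqref{eq:kc}. Given a separation oracle, the ellipsoid method finds a point of a rational polytope or reports that it is empty, in time polynomial in the dimension and the maximum bit length of a defining inequality~\cite{GLS88}.

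Run it on $\Pi_B$. At a query point $x$, test only the bounds on the variables, the budget $B$, and the polynomially many inequalities for $F(x)$. Stop as soon as a point passes. Until then every answer is a valid separating inequality, so the run can fail only if $\Pi_B$ is empty. By Lemma~\ref{lem:reduction}, it succeeds for $B=w(V)$ and for all $B\ge4\,\OPT$. Binary search finds a successful $B$ such that $B=0$ or the run for $B-1$ fails. In both cases $B\le4\,\OPT$.
\end{proof}

\paragraph{Octants.}
Suppose a finite set carries three linear orders $\preceq_1,\preceq_2,\preceq_3$. An \emph{octant} is a set $Q_1\cap Q_2\cap Q_3$, where $Q_c$ is an initial segment of $\preceq_c$. We round the LP with the following theorem, proved in Section~\ref{sec:octants}.

\begin{theorem}\label{thm:octants}
Let $Y$ be a finite set with three linear orders, rational weights $w_v\ge0$ and rational masses $y_v\in[0,1]$. Let $\cU$ be a family of subsets of $Y$ such that each element is in at most $K$ of them, where $K\ge1$. Put $\alpha=1+\lceil\log(12K)\rceil$. In deterministic polynomial time we can find $S\subseteq Y$ such that $w(S)\le2\alpha\sum_v w_vy_v$ and
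\begin{equation}\label{eq:net}
|S\cap U\cap Q|\ \ge\ \frac{y(U\cap Q)}{14}-1
\qquad\text{for every $U\in\cU$ and every octant $Q$.}
\end{equation}
\end{theorem}

\paragraph{Rounding.}
Take $x$ and $F=F(x)$ from Lemma~\ref{lem:lp}. Let $Y=V\setminus F$ and $y_v=56x_v<1$ for $v\in Y$. Order $Y$ by decreasing $r_v$, by increasing $a_v$, and by decreasing $b_v$, breaking ties arbitrarily. Then every set $R(s,t)\setminus F$ is an octant.

Let $\hat p_i(v)$ be $p_i(v)$ rounded down to a power of two, again leaving $0$ unchanged. Let $\cU$ consist of the distinct sets
\[
U_{i,\tau}=\{v\in Y:\hat p_i(v)\ge\tau\},\qquad i=1,\dots,m,\quad \tau=1,2,\dots
\]
Each $\hat p_i$ takes at most $\lfloor\log P\rfloor+2$ positive values, so each machine contributes at most that many non-empty sets. An item lies in sets of at most $\Delta$ machines. We may therefore apply Theorem~\ref{thm:octants} with $K=\Delta(\lfloor\log P\rfloor+2)$. Let $S$ be the resulting set.

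\begin{lemma}\label{lem:cover}
The set $F\cup S$ is a cover of weight at most $112\alpha\sum_v w_vx_v$.
\end{lemma}

\begin{proof}
We have $w(F)\le56\sum_{v\in F}w_vx_v$ and $w(S)\le112\alpha\sum_{v\in Y}w_vx_v$, which gives the bound on the weight. Fix $i,s,t$ for which the unmet demand $D$ is positive, and let $Q=R(s,t)\setminus F$. An item $v\in Y$ lies in exactly $\min\{\hat p_i(v),D\}$ of the sets $U_{i,1},\dots,U_{i,D}$. This number is at most $p_i(v)$ and at least $\frac12\min\{p_i(v),D\}$. Summing~\eqref{eq:net} over these sets and then using~\eqref{eq:kc}, we get
\[
p_i(S\cap Q)\ \ge\ \sum_{\tau=1}^{D}|S\cap U_{i,\tau}\cap Q|
\ \ge\ \frac{56}{14}\sum_{v\in Q}\min\{\hat p_i(v),D\}\,x_v-D
\ \ge\ 2D-D=D.
\]
So $S$ supplies the demand that $F$ leaves unmet.
\end{proof}

\subsection{Covering Octants and Proof of Theorem~\ref{thm:octants}}\label{sec:octants}

We first describe a randomized algorithm. Start with $Y_0=\{v\in Y:y_v>0\}$. For $\ell=0,1,2,\dots$, as long as $Y_\ell$ is non-empty, perform the following round with masses $z_v=2^\ell y_v$.

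\begin{enumerate}
\item Form $A_\ell$ by including each $v\in Y_\ell$ independently with probability $\min\{1,\alpha z_v\}$.
\item For each $v\in Y_\ell$, each $U\in\cU$ containing $v$, and each $c\in\{1,2,3\}$, form the list
\[
L(v,U,c)=\{u\in U\cap Y_\ell:\ u\preceq_{c'}v\text{ for both }c'\ne c\},
\]
sorted by $\preceq_c$. These are the \emph{lists of $v$}, and there are at most $3K$ of them. A list \emph{fails} if it has a prefix $W$ with $z(W)\ge|A_\ell\cap W|+1$.
\item Let $Y_{\ell+1}$ be the set of elements of $Y_\ell\setminus A_\ell$ that have a failing list.
\end{enumerate}
The output is $S=\bigcup_\ell A_\ell$.

An element that is not sampled has $z_v<1/\alpha\le1/2$. Hence in every round all elements of $Y_\ell$ have $z_v\le1$. In particular, $v$ takes part in at most $1+\log(1/y_v)$ rounds, and the running time is polynomial.

\begin{claim}\label{clm:fail}
Given $Y_\ell$, each list in round $\ell$ fails with probability at most $1/(12K)$.
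\end{claim}

\begin{proof}
Let $\lambda=\alpha-1$ and $X_u=\exp\big(\lambda(z_u-\mathbf 1[u\in A_\ell])\big)$. If $\alpha z_u\ge1$, then $u\in A_\ell$ and $X_u\le1$. Otherwise
\[
\E X_u=e^{\lambda z_u}\big(1-\alpha z_u(1-e^{-\lambda})\big)
\le\exp\big(z_u(\alpha e^{-\lambda}-1)\big)\le1,
\]
because $\alpha=1+\lambda\le e^\lambda$. The $X_u$ are independent, so their products over successive prefixes of the list form a non-negative supermartingale starting at $1$. By Ville's maximal inequality~\cite{Ville39}, such a process ever reaches a level $h\ge1$ with probability at most $1/h$. The list fails only if the process reaches $e^\lambda$, and $e^\lambda\ge12K$.
\end{proof}

Each element therefore survives a round with probability at most $1/4$, and
\[
\Pr[v\in S]\le\sum_{\ell\ge0}4^{-\ell}\cdot\alpha2^\ell y_v=2\alpha y_v .
\]
This gives the required weight in expectation. The covering guarantee holds for every outcome.

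\begin{claim}\label{clm:net}
The output $S$ always satisfies~\eqref{eq:net}.
\end{claim}

\begin{proof}
Fix $U\in\cU$ and an octant $Q=Q_1\cap Q_2\cap Q_3$. Let $R=U\cap Q$ and $N=|S\cap R|$. Consider round $\ell$, and let $G$ be the set of elements of $R\cap Y_\ell$ that have no failing list.

Let $v\in G$ and $c\in\{1,2,3\}$. Since $v\in Q$, every element of $L(v,U,c)$ lies in $Q_{c'}$ for both $c'\ne c$. Thus $L(v,U,c)\cap R=L(v,U,c)\cap Q_c$, which is a \emph{prefix} of the list. This prefix contains at most $N$ sampled elements and the list does not fail, so
\[
z\big(L(v,U,c)\cap R\big)<N+1 .
\]
For any $u,v\in G$, equal or not, one of the two is at most the other in at least two of the orders. It then belongs to one of the other's three lists for $U$. Hence
\[
z(G)^2=\sum_{u,v\in G}z_uz_v
\ \le\ 2\sum_{v\in G}z_v\sum_{c=1}^3 z\big(L(v,U,c)\cap R\big)
\ \le\ 6(N+1)\,z(G),
\]
and so $z(G)\le6(N+1)$.

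An element of $R$ that leaves in round $\ell$ is either in $G$ or sampled. The sampled ones have total $z$-mass at most $N$. Since $z=2^\ell y$, it follows that
\[
y\big(R\cap(Y_\ell\setminus Y_{\ell+1})\big)\le7(N+1)\,2^{-\ell}.
\]
Every element of positive mass leaves in some round. Summing over $\ell$ gives $y(R)\le14(N+1)$, which is~\eqref{eq:net}.
\end{proof}

\paragraph{Derandomization.}
Let $M_\ell=2^\ell\sum_{v\in Y_\ell}w_vy_v$. In round $\ell$, let $f_v$ be the number of failing lists of $v$, and put
\[
\Phi=w(A_\ell)+4\alpha\sum_{v\in Y_\ell}w_vz_vf_v .
\]
Step 3 gives $w(A_\ell)+2\alpha M_{\ell+1}\le\Phi$. Claim~\ref{clm:fail} gives $\E f_v\le1/4$, so $\E\Phi\le2\alpha M_\ell$.

We can compute $\E\Phi$ exactly in polynomial time, also after some of the sampling decisions have been fixed. For each list, tabulate in order of increasing $h$ the probability that exactly $k$ of its first $h$ elements are sampled and no prefix of length at most $h$ causes failure. The last row gives the probability that the list does not fail.

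Now put all $v\in Y_\ell$ with $\alpha z_v\ge1$ into $A_\ell$, and decide the others one at a time so that the conditional expectation of $\Phi$ never increases. The result is a possible outcome of Step 1, so Claim~\ref{clm:net} and the bound on the number of rounds still apply. It satisfies $w(A_\ell)\le2\alpha(M_\ell-M_{\ell+1})$. Summing over the rounds gives $w(S)\le2\alpha M_0$, which proves Theorem~\ref{thm:octants}.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:main}}

Lemmas~\ref{lem:lp} and~\ref{lem:cover} produce a cover of weight at most $448\alpha\,\OPT$. Lemma~\ref{lem:reduction} turns it into a schedule of cost at most $(448\alpha+1)\,\OPT$. Every step is deterministic and takes polynomial time, and
\[
\alpha=1+\big\lceil\log\big(12\Delta(\lfloor\log P\rfloor+2)\big)\big\rceil=O(\log(\Delta\log P)).
\]
This proves the theorem.\hfill$\square$

\section{Conclusion and Open Problems}

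In this proof, the approximation ratio comes from a single union bound over the $O(\Delta\log P)$ lists of an item. The main open question is whether the dependence on $P$ can be removed, which would match the $\Omega(\log m)$ hardness bound. To our knowledge this is open for general costs in polynomial time even when $m=1$. It would be natural to treat size as a fourth order, instead of listing its thresholds. The double count then breaks down, because two elements can each come first in two of four orders.

\end{document}
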